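\documentclass[aps,prd,onecolumn,nofootinbib,amssymb]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nn}{\nonumber \\}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\tR}{\tilde{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rr}{\mathrm{r}}
\allowdisplaybreaks[4]

\begin{document}

\title{Stable cosmic acceleration in ghost-free massive $F(R)$ gravity:
FRW solutions and perturbation analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct stable accelerating cosmologies in the massive $F(R)$ gravity of
Kluso\v{n}, Nojiri and Odintsov. For a de Sitter reference metric and suitable
$F$, we find spatially flat solutions with radiation and dust which run from a
big bang to a de Sitter future. They are as close to $\Lambda$CDM as desired
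over any finite range of the scale factor $a$. All six gravitational modes
propagate, and none has a ghost or gradient instability at any time. The proof
uses closed-form stability conditions, derived with matter and without a
decoupling limit. For a Minkowski reference metric these conditions give stable
open solutions on any finite range of $a$, and show that a flat universe has a
ghost unless $F'$ falls faster than $1/a$.
\end{abstract}

\maketitle

\section{Introduction}

The theory of a free massive spin-two field goes back to Fierz and Pauli
\cite{FP}. Its generic non-linear completions carry an extra mode, the
Boulware-Deser ghost \cite{BD}. This mode is absent for the potentials of de
Rham, Gabadadze and Tolley (dRGT) \cite{dRGT}, whatever the non-dynamical
reference metric \cite{HR}.

Cosmology has remained a difficulty. With a Minkowski reference metric the dRGT
theory has no expanding flat FRW solution \cite{DAmico}. On its
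self-accelerating branch the vector and scalar gravitons have no kinetic terms
\cite{GLM}, and a ghost appears non-linearly \cite{DGM}. A de Sitter reference
metric allows a second expanding branch, but there the no-ghost bound conflicts
with a standard early universe \cite{FT}.

Several extensions address this problem. The mass parameters may depend on a
scalar field \cite{HPZ}. This restores the missing kinetic terms, whose signs
were studied in vacuum in Ref.~\cite{GHLMT}. The ghost-free quasidilaton has a
stable late-time vacuum solution \cite{GKM}. Generalized massive gravity gives
up translation invariance in the reference space. It has stable cosmologies in
the decoupling limit \cite{dRFT}, and stable open cosmologies with matter in the
full theory \cite{KGK}; see also \cite{GKK}. Other approaches make the second
metric dynamical \cite{chameleon} or break Lorentz invariance \cite{MTMG}.

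Massive $F(R)$ gravity comes in two versions. The mass term is added to $F(R)$
in Ref.~\cite{CDS}, while Kluso\v{n}, Nojiri and Odintsov \cite{KNO} put it in
the argument of $F$. They showed that their model has no Boulware-Deser ghost
and argued that dust can drive acceleration. They did not study perturbations.
Moreover, the solution they identify as de Sitter space has a constant
\emph{conformal} Hubble rate, so its scale factor is linear in cosmic time and
does not accelerate.

In this paper we show that the model of Ref.~\cite{KNO} does have stable
accelerating solutions. Take any flat $\Lambda$CDM universe with radiation and
dust, and any de Sitter reference metric. For every small $\sigma>0$ we
construct constant mass parameters, a smooth function $F$ and a flat FRW
solution with the following properties.
\begin{enumerate}
\item The solution exists for all $0<a<\infty$. It starts from a
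radiation-dominated big bang, and its Hubble rate tends to a positive constant.
As $\sigma\to0$, it converges to the given $\Lambda$CDM solution, and
$F'\to1$, on every compact range of $a$.
\item At all times $F'$, $F''$ and the squared tensor mass are positive. The two
tensor, two vector and two scalar gravitational modes all have positive kinetic
and gradient terms.
\end{enumerate}
We know of no earlier such history in a massive gravity which is free of the
Boulware-Deser ghost, propagates all graviton polarizations and keeps the full
symmetry of a maximally symmetric non-dynamical reference metric. We also treat
the Minkowski reference metric used in Ref.~\cite{KNO}, and the model of
Ref.~\cite{CDS}.

As in Refs.~\cite{GHLMT,dRFT,KGK}, the kinetic terms are restored because the
effective mass parameters depend on time. Here the time dependence comes from
$F'$. To control the signs, we pass to the scalar-tensor frame and reduce the
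quadratic action for an arbitrary scalar-dependent dRGT potential with matter.
The scalar sector then gives two short inequalities, which can be checked
analytically along the whole solution.

\section{Massive $F(R)$ gravity and its FRW equations}

We set the reduced Planck mass to one. The action of Ref.~\cite{KNO} is
\be
\label{action}
S=\frac12\int d^4x\sqrt{-g}\,F(\tR)+S_\mathrm{matter}\,,\quad
\tR=R-2U\,,\quad U=\sum_{n=0}^4\beta_n e_n\left(\sqrt{g^{-1}f}\right).
\ee
Here $e_n$ are the elementary symmetric polynomials, and our $\beta_n$ is
$-m^2\beta_n$ in that paper. Matter is minimally coupled to $g_{\mu\nu}$. We
assume $F'>0$ and $F''\neq0$. The gravitational Lagrangian is then equivalent to
\be
\sqrt{-g}\left[\varphi\left(\tfrac12R-U\right)-V(\varphi)\right],\quad
\varphi=F'\,,\quad 2V=\tR F'-F\,.
\ee

Let $\Omega_{ij}$ be a three-metric of constant curvature $K\le0$, and take
\be
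ds_g^2=-dt^2+a(t)^2\Omega_{ij}dx^idx^j\,,\quad
ds_f^2=-dT^2+b(T)^2\Omega_{ij}dx^idx^j\,,\quad b'^2+K=H_f^2b^2\,.
\ee
The reference metric is de Sitter for $H_f>0$ and Minkowski for $H_f=0$. The
increasing function $T(t)$ is fixed by the field equations. Define
\be
H=\frac{\dot a}{a}\,,\quad \omega=\frac{\dot\varphi}{\varphi}\,,\quad
\xi=\frac ba\,,\quad r=\frac{\dot T}{\xi}\,,\quad h=\frac{b'}{a}\,,\quad
\text{so that}\quad \dot\xi=(rh-H)\xi\,.
\ee
The ansatz of Ref.~\cite{KNO} imposes $r=1$ in addition, which we do not. The
eigenvalues of $\sqrt{g^{-1}f}$ are $(r\xi,\xi,\xi,\xi)$. With
$B_n=\beta_n\xi^n$ we have $U=W+rQ$, where
\begin{align}
\label{defs}
&W=B_0+3B_1+3B_2+B_3\,,\quad J=B_1+2B_2+B_3\,,\quad I=B_2+2B_3+B_4\,,\nn
&Q=J+I\,,\quad L=B_2+B_3\,,\quad m_T^2=J+(r-1)L\,.
\end{align}
The quantity $m_T^2$ will be the squared tensor mass. Restoring a lapse $N$, the
reduced Lagrangian is
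\be
-\frac{3}{N}\left(\varphi a\dot a^2+a^2\dot a\dot\varphi\right)+3KN\varphi a
-Na^3(\rho+V+\varphi W)-\varphi a^3\dot T\,\frac{Q}{\xi}\,.
\ee
Varying $N$, $a$, $T$ and $\varphi$ gives
\begin{align}
\label{fried}
&3\varphi\left(H^2+K/a^2+H\omega\right)=\rho+V+\varphi W\,,\\
\label{acc}
&-2\left(\dot H-K/a^2\right)=X+\dot\omega+\omega^2-H\omega+J(1-r)\,,\quad
X\equiv(\rho+p)/\varphi\,,\\
\label{con}
&3J(H-h)+Q\omega=0\,,\\
\label{phieq}
&V'=\tfrac12\tR=3\dot H+6H^2+3K/a^2-W-rQ\,.
\end{align}
In the dRGT theory $\omega=0$, and Eq.~(\ref{con}) leaves only the branches
$J=0$ and $H=h$. Here it no longer factorizes.

We determine $F$ by reconstruction, as is common in $F(R)$ gravity \cite{NO}.
Suppose that Eqs.~(\ref{acc}), (\ref{con}) and matter conservation hold, and
define $V(t)$ by Eq.~(\ref{fried}). Differentiation gives
$\dot V=\dot\varphi\tR/2$. If in addition
\be
\label{mono}
\dot\varphi<0\,,\quad \dot{\tR}<0\,,
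\ee
then $F(\tR(t))=\varphi\tR-2V$ defines a smooth function on the range of $\tR$.
It obeys $F'=\varphi$ and $F''=\dot\varphi/\dot{\tR}>0$, and all four field
equations hold.

\section{Accelerating cosmology with a constant ratio of scale factors}
\label{sec:bg}

We look for solutions with constant $\xi$. Then $W$, $J$, $Q$ and $L$ are
constants, and the last three can be chosen freely through
$\beta_1,\dots,\beta_4$. We take $J$, $Q$ and $L$ positive. We have
\be
\label{sigma}
r=\frac Hh\,,\quad \omega=-\sigma z\,,\quad\text{where}\quad
\sigma\equiv\frac{3J}{Q}\,,\quad z\equiv H-h\,.
\ee
Matter consists of dust and radiation, so $X=X_\dd+X_\rr$ with
$X_\dd=\rho_\dd/\varphi$ and $X_\rr=4\rho_\rr/(3\varphi)$. We fix a
$\Lambda$CDM solution $3(\bar H^2+K/a^2)=\rho_\dd+\rho_\rr+\Lambda$ with all
three terms positive, and impose $H=\bar H$ and $\varphi=1$ at $a=1$.

\medskip\noindent
a) \emph{Flat universe, de Sitter reference metric.} Now $h=\xi H_f$ is
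constant. Choose $h$ and a constant $H_\infty$ with
\be
\label{choice}
0<h<H_\infty<\inf_{a>0}\frac{\bar H\rho_\dd}{\rho_\dd+\frac43\rho_\rr}\,,
\quad\text{and set}\quad Q=3h\left[(1+\sigma)H_\infty-\sigma h\right].
\ee
The infimum is positive, because the function tends to infinity as $a\to0$ and
to $\sqrt{\Lambda/3}$ as $a\to\infty$. With $y=H-H_\infty$, Eq.~(\ref{acc}) and
matter conservation become
\be
\label{ode}
-(2-\sigma)\dot H=X+\sigma(1+\sigma)zy\,,\quad
\dot X_\dd=-\Gamma X_\dd\,,\quad \dot X_\rr=-(\Gamma+H)X_\rr\,,
\ee
where $\Gamma=3H+\omega=(3-\sigma)H+\sigma h$. At $\sigma=0$ the solution is
$H=\bar H$, $\varphi=1$. By continuous dependence on $\sigma$, our solution
converges to it on every compact range of $a$.

We first show that, for small $\sigma$, the solution is global and obeys
\be
\label{ineqA}
yX_\dd>H_\infty X_\rr\quad\text{for all}\quad 0<a<\infty\,.
\ee
At $\sigma=0$ this is the inequality in Eq.~(\ref{choice}). Since
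$X_\dd/X_\rr\propto a$, it is a fixed positive lower bound on $ay$. Put
$\chi=X/(Hy)$. As long as $y>0$, Eq.~(\ref{ode}) gives $\dot H<0$ and
\be
\frac\chi2\le\frac{|\dot H|}{Hy}\le\frac{\chi+\sigma(1+\sigma)}{2-\sigma}\,,
\quad
\frac{\dot\chi}{\chi}\le-(3-\sigma)H+\frac{2|\dot H|}{y}\,.
\ee
For $\sigma\le1/4$ there are three consequences. If $\chi\le2$, then
$\dot\chi<0$. If $\chi\le1$, then $|\dot H|<Hy$ and $ay$ increases. If
$\chi\ge2$, then $ay$ does not increase.

At $\sigma=0$ we have $\chi\to4$ as $a\to0$ and $\chi\to0$ as $a\to\infty$.
Choose $a_-<1<a_+$ with $\chi(a_-)>2$ and $\chi(a_+)<1$. For small $\sigma$
these two inequalities persist, and Eq.~(\ref{ineqA}) holds on $[a_-,a_+]$.
For $a>a_+$, $\chi$ stays below $1$, so $ay$ increases and $H$ stays bounded.
For $a<a_-$, $\chi$ stays above $2$, so $ay\ge a_-y(a_-)$. There is no blow-up
at positive $a$, since $|d\ln\varphi/d\ln a|\le\sigma$ and $|dH/d\ln a|$ grows
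at most linearly in $H$. This proves Eq.~(\ref{ineqA}).

We next prove Eq.~(\ref{mono}). The first inequality follows from $z>0$. For the
second, define $\mN=\dot H+\Gamma y$. Differentiating Eq.~(\ref{ode}) gives
\be
-(2-\sigma)\left(\ddot H+\Gamma\dot H\right)
=\sigma(1+\sigma)\left(z\mN+y\dot H\right)-HX_\rr\,.
\ee
We also have $\dot{\mN}=\ddot H+[\Gamma+(3-\sigma)y]\dot H$ and, from
Eq.~(\ref{phieq}), $\dot{\tR}/6=\ddot H+[\Gamma+(1+\sigma)y]\dot H$. Therefore
\begin{align}
\label{Ndot}
-(2-\sigma)\dot{\mN}&=\sigma(1+\sigma)z\mN+6(1-\sigma)y|\dot H|-HX_\rr\,,\\
\label{Rdot}
-\tfrac16(2-\sigma)\dot{\tR}&=\sigma(1+\sigma)z\mN+2(1-\sigma^2)y|\dot H|-HX_\rr\,.
\end{align}
For $\sigma\le1/4$ both $6(1-\sigma)$ and $2(1-\sigma^2)$ exceed $2-\sigma$, and
$(2-\sigma)|\dot H|\ge X$. In each equation the last two terms thus add up to at
least $yX-HX_\rr=yX_\dd-H_\infty X_\rr>0$. Hence $\dot{\mN}<0$ at any zero of
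$\mN$. But $\mN\ge(\Gamma-H)y>0$ for $a\ge a_+$, so $\mN$ has no zero at all.
Equation~(\ref{Rdot}) now gives $\dot{\tR}<0$, and $F$ exists. From $\mN>0$ we
also obtain
\be
\label{Hdot}
|\dot H|<3H^2\,.
\ee

Finally we consider the two ends of the solution. Equation~(\ref{ode}) gives
$\dot y\le-\sigma(H_\infty-h)y/2$, so $H\to H_\infty$ exponentially in time. In
the past $H\ge\mathrm{const}/a$, so $a=0$ is reached in finite time. Since
$\varphi\propto a^{-\sigma}e^{\sigma ht}$, we have $X\propto a^{\sigma-4}$ as
$a\to0$. There Eq.~(\ref{ode}) reads
$-(1-\sigma/2)\,dH^2/d\ln a=X+\sigma(1+\sigma)H^2[1+o(1)]$, which gives
$H^2\propto a^{\sigma-4}$. This is a radiation era. Property 1 of the
Introduction is established.

\medskip\noindent
b) \emph{Open universe, Minkowski reference metric.} Now $K=-\kappa^2$,
$b=\kappa T$ and $h=\kappa/a$. Equation~(\ref{acc}) becomes
\be
-(2-\sigma)\dot H=X+2h^2-\sigma Hh+\sigma z\left(H+\sigma z-\frac{Q}{3h}\right).
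\ee
At $\sigma=0$ the solution is again $H=\bar H$, $\varphi=1$. It has $z>0$ and
\be
\dot{\tR}=-3\bar H\rho_\dd-2Q\,\frac{d}{dt}\frac{\bar H}{h}\,.
\ee
Fix any compact range of $a$ and any $L>0$. Choose $Q>0$ so small that, at
$\sigma=0$ and on this range,
\be
\label{openchoice}
\dot{\tR}<0\,,\quad Q^2<9Lhz\,.
\ee
By continuity, for small $\sigma>0$ the solution exists on this range, is close
to $\Lambda$CDM, and obeys Eqs.~(\ref{mono}) and (\ref{openchoice}).

\section{Quadratic action for perturbations}
\label{sec:pert}

The transformation $\hat g_{\mu\nu}=\varphi g_{\mu\nu}$,
$\phi=\sqrt{3/2}\,\ln\varphi$ brings the gravitational Lagrangian to the form
\be
\label{einstein}
\sqrt{-\hat g}\left[\frac12\hat R-\frac12(\partial\phi)^2
-\sum_{n=0}^4\hat\beta_n(\phi)\,e_n\left(\sqrt{\hat g^{-1}f}\right)\right],\quad
\hat\beta_n=\varphi^{n/2-1}\beta_n+\delta_{n0}\frac{V}{\varphi^2}\,.
\ee
We allow arbitrary functions $\hat\beta_n(\phi)$. Until the last two paragraphs
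of this section we work in this frame and drop the hats. The definitions
(\ref{defs}) are unchanged, and a subscript $\phi$ denotes a derivative at fixed
$\xi$. We define
\be
\label{Ddef}
\nu=Q_\phi\,,\quad \mu=J_\phi+rI_\phi\,,\quad
D=2L(H-h)+I_\phi\dot\phi-hJ\,,\quad \Delta=D+\frac{J^2}{2H}\,.
\ee
Matter is a set of irrotational barotropic fluids, with $\varrho_A=\rho_A+p_A>0$
and squared sound speeds $c_A^2\ge0$. We shall use the background relations
\begin{align}
\label{bg1}
&3J(H-h)+\nu\dot\phi=0\,,\quad
-2\left(\dot H-K/a^2\right)=\dot\phi^2+\sum_A\varrho_A+J(1-r)\,,\\
\label{bg2}
&\dot J+rD-\mu\dot\phi=H\left(2m_T^2-3J\right).
\end{align}
The last one follows from $\dot J=(rh-H)(J+2L)+J_\phi\dot\phi$. We expand in
harmonics with $\nabla^2=-k^2$, where $\nabla$ is the connection of
$\Omega_{ij}$. We put $q=k/a$ and write the action of each mode as
$\int dt\,a^3\mL$.

The tensor and vector modes do not perturb $\phi$ or the fluids. Their actions
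are known \cite{GHLMT,KGK}:
\begin{align}
\mL_T&=\frac18\left[\dot\gamma_{ij}^2
-\left(q^2+\frac{2K}{a^2}+m_T^2\right)\gamma_{ij}^2\right],\nn
\label{TV}
\mL_V&=\left[\frac{4}{k^2-2K}+\frac{2(1+r)}{a^2J}\right]^{-1}\dot\zeta_i^2
-\frac{k^2-2K}{4}\,m_T^2\,\zeta_i^2\,.
\end{align}
Both sectors are healthy when $J>0$ and $m_T^2>0$.

For the scalar modes we assume $H\neq0$ and $J\neq0$. We restore general
covariance with St\"uckelberg fields and choose the gauge
\be
g_{ij}=a^2\Omega_{ij}\,,\quad N=1+\alpha\,,\quad N^i=a^{-2}\nabla^i\psi\,.
\ee
The reference time is $T+\xi\vartheta$. The reference spatial point is displaced
along the geodesic with initial vector $-a^{-2}\nabla^i\pi$. It is convenient to
trade $\vartheta$ for a variable $w$, defined by
\be
\label{wdef}
\vartheta=\dot\pi-2H\pi+\psi+w\,.
\ee
The Einstein-Hilbert term gives
$-3H^2\alpha^2+q^2(2H\alpha\psi-K\psi^2/a^2)$. The kinetic term of $\phi$ gives
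\be
\tfrac12\left(\delta\dot\phi-\dot\phi\alpha\right)^2
-q^2\left(\dot\phi\,\psi\,\delta\phi+\tfrac12\delta\phi^2\right).
\ee
For each fluid we use the first-order form of the action \cite{SS}, which also
covers dust. To the order needed it is
\be
a^3n\left(\dot\ell-N^i\partial_i\ell\right)
-Na^3\left[\rho(n,\phi)+\frac{n\,(\nabla\ell)^2}{2a^2\rho_{,n}}\right].
\ee
We write $\delta n=n\,\delta_A$ and $\delta\ell=\rho_{,n}v_A$. The mass term is
expanded in the Appendix. The sum of all contributions is
\begin{align}
\label{full}
\mL={}&q^2\left[\Pi\psi+\frac{Jw^2}{2(1+r)}
+\left(D\vartheta-J\alpha-\mu\,\delta\phi\right)\pi
-\frac{K}{a^2}\left(\psi^2-m_T^2\pi^2\right)
-\frac12\delta\phi^2-\frac12\sum_A\varrho_Av_A^2\right]+\mL_0\,,\\
\mL_0={}&\frac12\left(\delta\dot\phi-\dot\phi\alpha\right)^2
+\nu\vartheta\,\delta\dot\phi-3H^2\alpha^2-3hJ\alpha\vartheta
+\frac32\left(hD-\frac{JK}{a^2}\right)\vartheta^2\nn
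&+\sum_A\varrho_A\left[\delta_A(\dot v_A-\alpha)-\frac12c_A^2\delta_A^2\right]
+\dots\,,
\end{align}
where
\be
\Pi=2H\alpha+J\vartheta-\Theta\,,\quad
\Theta=\dot\phi\,\delta\phi+\sum_A\varrho_Av_A\,.
\ee
The dots stand for $k$-independent multiples of $\alpha\,\delta\phi$,
$\vartheta\,\delta\phi$, $\delta\phi^2$, $\delta_A\delta\phi$ and $\delta_Av_A$.
They do not affect the kinetic or gradient terms.

We now extract the principal part. Count $\pi$, $\delta\phi$ and $v_A$ as of
order one, and $\delta_A$ and each time derivative as of order $q$. The
equations of $\alpha$, $w$ and $\psi$ are algebraic. In this order they give
\be
\psi=\frac{J\pi}{2H}+O(q^{-1})\,,\quad
w=-\frac{(1+r)\Delta}{J}\,\pi+O(q^{-1})\,,\quad \Pi=O(1)\,.
\ee
Thus in $\mL_0$ we may put $\vartheta=\dot\pi$ and $\alpha=-J\dot\pi/(2H)$. In
the bracket of Eq.~(\ref{full}) we use
\be
\Pi\psi+(D\vartheta-J\alpha)\pi=\Delta\,\pi\vartheta-\frac{J}{2H}\pi\Theta+O(q^{-1})\,.
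\ee
We insert Eq.~(\ref{wdef}) and integrate $ak^2\Delta\,\pi\dot\pi$ by parts. The
bracket becomes
\begin{align}
\label{bracket}
&-\mG_1\pi^2-\frac{J}{2H}\pi\Theta-\mu\pi\,\delta\phi-\frac12\delta\phi^2
-\frac12\sum_A\varrho_Av_A^2\,,\\
&\mG_1=\frac{(1+r)\Delta^2}{2J}+\frac{\dot\Delta}{2}
+\left(\frac{5H}{2}-\frac{J}{2H}\right)\Delta
-\frac{K}{a^2}\left(m_T^2-\frac{J^2}{4H^2}\right).\nonumber
\end{align}

The change of variables
\be
u=\delta\phi+\frac{J\dot\phi}{2H}\pi\,,\quad \tilde v_A=v_A+\frac{J}{2H}\pi
\ee
decouples the fluids from $\pi$ in the kinetic and the gradient terms at once.
By the first of Eqs.~(\ref{bg1}), the coefficient of $\dot\pi^2$ becomes
$\frac34J^2+\frac32(hD-JK/a^2)$. The coefficient of $-q^2\pi^2$ becomes
\be
\mG_1-\frac{J^2}{8H^2}\Big(\dot\phi^2+\sum_A\varrho_A\Big)-\frac{J\mu\dot\phi}{2H}\,.
\ee
Insert $\Delta=D+J^2/(2H)$ here. The terms in $1/H^2$ cancel by the second of
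Eqs.~(\ref{bg1}). The terms in $1/H$ add up to
$J(\dot J+rD-\mu\dot\phi)/(2H)$, which is given by Eq.~(\ref{bg2}). We arrive at
\be
\label{principal}
\mL=\frac12(\dot u+\nu\dot\pi)^2+\mK\dot\pi^2
-q^2\left[\frac12(u+\mu\pi)^2+\mG\pi^2\right]
+\sum_A\varrho_A\left[\delta_A\dot{\tilde v}_A-\frac12c_A^2\delta_A^2
-\frac12q^2\tilde v_A^2\right]+O(q)\,,
\ee
with
\begin{align}
\label{KE}
\mK&=\frac34J^2+\frac32\left(hD-\frac{JK}{a^2}\right)-\frac12\nu^2\,,\\
\label{GE}
\mG&=\frac{(1+r)D^2}{2J}+\frac12\dot D+\frac52HD
+\left(J-\frac{K}{a^2}\right)m_T^2-\frac14J^2-\frac12\mu^2\,.
\end{align}
The fluid terms are those of general relativity. For dust, no term of order
$q^2$ couples $\tilde v_A$ to $u$ or $\pi$, so its frequencies stay bounded as
$q\to\infty$, like those of the Jeans mode. The remaining kinetic matrix is
positive definite exactly when $\mK>0$, and the gradient matrix exactly when
$\mG>0$. The conditions for stability are therefore
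\be
\label{criterion}
J>0\,,\quad m_T^2>0\,,\quad \mK>0\,,\quad \mG>0\,.
\ee

For $K=0$ and $\Delta\neq0$ the reduction can be done exactly. Use $\Pi$ and
$\vartheta$ as variables in place of $\alpha$ and $\psi$. The equation of $w$
gives $w=(1+r)\Pi/J$. After an integration by parts, $\pi$ is a Lagrange
multiplier imposing
\be
\dot\Pi+3H\Pi+D\vartheta-J\alpha-\mu\,\delta\phi=0\,.
\ee
With $\Pi=-\Delta\tilde\pi$, this constraint is solved by
\be
\vartheta=\dot{\tilde\pi}+\left(\frac{\dot\Delta}{\Delta}+3H-\frac{J}{2H}\right)\tilde\pi
+\frac1\Delta\left(\mu\,\delta\phi+\frac{J\Theta}{2H}\right).
\ee
The first three terms in the bracket of Eq.~(\ref{full}) reduce to
$\Pi\vartheta-(1+r)\Pi^2/(2J)$. The bracket then equals Eq.~(\ref{bracket}) with
$\pi\to\tilde\pi$, up to a total derivative. Hence Eq.~(\ref{principal}) holds
at every wavelength, with a remainder that is independent of $k$ and contains at
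most one time derivative or one factor $\delta_A$.

Three known results check Eqs.~(\ref{KE}) and (\ref{GE}). For constant
$\beta_n$ and proportional de Sitter metrics we get
$\mK=\mG=\frac34J(J-2\xi^2H_f^2)$, which gives the Higuchi bound \cite{Higuchi}.
For $K=h=0$, the condition $\mK>0$ reads $\dot\phi^2>6H^2$, in agreement with the
vacuum kinetic determinant of Ref.~\cite{GHLMT} at large $k$. For constant $\xi$
and $J,\mu,\nu\to0$, the ratio $\mG/\mK$ is asymptotic to $4/3$ of the squared
vector speed $(1+r)m_T^2/(2J)$, as in Ref.~\cite{KGK}.

We now return to the original frame, and again mark Einstein-frame quantities
with hats. For the action (\ref{action}) and $n\ge1$,
\be
\hat H=\frac{H+\omega/2}{\sqrt\varphi}\,,\quad \hat h=\frac{h}{\sqrt\varphi}\,,\quad
\hat r=r\,,\quad \hat B_n=\frac{B_n}{\varphi}\,,\quad
\partial_\phi\hat B_n=\sqrt{\frac23}\left(\frac n2-1\right)\hat B_n\,.
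\ee
Thus $\varphi\hat J_\phi=\sqrt{2/3}\,(L-J/2)$ and
$\varphi\hat I_\phi=\sqrt{2/3}\,(I-L)$.

Writing $\hat D=\varphi^{-3/2}D$, $\hat\mK=\varphi^{-2}\mK$ and
$\hat\mG=\varphi^{-2}\mG$, we find that the conditions keep the form
(\ref{criterion}), with
\begin{align}
\label{KJ}
D&=2L(H-h)+I\omega-hJ\,,\qquad
\mK=\frac32\left(hD-\frac{JK}{a^2}\right)+Q\left(J-\frac Q3\right),\\
\label{GJ}
\mG&=\frac{(1+r)D^2}{2J}+\frac12\dot D+\frac12(5H+\omega)D
+\left(J-\frac{K}{a^2}\right)m_T^2-\frac14J^2
-\frac13\left(rI+\frac J2-m_T^2\right)^2.
\end{align}

\section{Stability of the FRW solutions}

For the solutions of Section~\ref{sec:bg} we have $H+\omega/2>0$, so the gauge of
Section~\ref{sec:pert} is allowed. They also have
\be
J=\frac{\sigma Q}{3}>0\,,\quad m_T^2=J+\frac{Lz}{h}>0\,,\quad
D=(2L-\sigma I)z-hJ\,.
\ee
It remains to check $\mK$ and $\mG$.

\medskip\noindent
a) \emph{Flat universe, de Sitter reference metric.} Choose $L$ with
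\be
\label{Lcond}
L>\frac{hH_\infty^2}{H_\infty-h}\,.
\ee
Keep $h$, $H_\infty$ and $L$ fixed as $\sigma\to0$, so that $Q\to3hH_\infty$.
Since $z\ge H_\infty-h$, we have $D=2Lz[1+O(\sigma)]$ uniformly in time. Hence
\be
\mK=\frac32hD-\frac13(1-\sigma)Q^2
\ge3h\left[L(H_\infty-h)-hH_\infty^2\right]-O(\sigma)\,,
\ee
which is positive for small $\sigma$.

Next, $z\ge(1-h/H_\infty)H$ and $r=H/h$. The first term of Eq.~(\ref{GJ}) is
therefore at least $C_1H^3/\sigma$. The quantities $D$, $m_T^2$, $rI$ and
$\omega$ are $O(H)$, and $\dot D=(2L-\sigma I)\dot H$ is $O(H^2)$ by
Eq.~(\ref{Hdot}). Thus
\be
\mG\ge H^2\left(\frac{C_1H}{\sigma}-C_2\right),
\ee
where $C_1$ and $C_2$ are positive constants independent of $t$ and $\sigma$.
Since $H>H_\infty$, we have $\mG>0$ at all times for small $\sigma$.

This establishes property 2 of the Introduction. In fact $J$, $m_T^2$, $\mK$ and
$\mG$ are bounded below by positive constants over the whole history. Because
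$D>0$, we have $\hat\Delta>0$. The exact reduction therefore applies, and the
kinetic terms are positive at every wavelength. The inequality $F''>0$ is the
usual condition against the Dolgov-Kawasaki instability \cite{DK}.

As an example, take $\xi=1$, $H_f=h$, $H_\infty=2h$ and $L=6h^2$, with $h$ small
enough for Eq.~(\ref{choice}). The couplings can be chosen as
\be
\beta_1=-(12-2\sigma-\sigma^2)h^2\,,\quad \beta_2=6h^2\,,\quad \beta_3=0\,,\quad
\beta_4=\sigma(1-\sigma)h^2\,,
\ee
with $\beta_0$ arbitrary. The late-time graviton mass is of the order of the
Hubble rate.

\medskip\noindent
b) \emph{Open universe, Minkowski reference metric.} Here $K/a^2=-h^2$. As
$\sigma\to0$ we have $\mK\to3Lhz-Q^2/3$, which is positive by
Eq.~(\ref{openchoice}). The first term of $\mG$ diverges to $+\infty$ like
$1/\sigma$, and the others stay bounded on the chosen range of $a$. All the
conditions (\ref{criterion}) thus hold on that range for small $\sigma$.

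\medskip\noindent
c) \emph{Flat universe, Minkowski reference metric.} This is the setting of
Ref.~\cite{KNO}. We consider any expanding solution, with any $F$ and any
$\beta_n$. Now $K=h=0$ and $\xi\propto1/a$. Hence $J$ has only isolated zeros,
unless $\beta_1=\beta_2=\beta_3=0$ and there is no graviton mass. Where
$J\neq0$, Eq.~(\ref{con}) gives $Q\neq0$ and $3J=-Q\omega/H$, so
\be
\mK=-\frac{Q^2}{3}\left(1+\frac{d\ln F'}{d\ln a}\right).
\ee
There is a scalar ghost whenever $aF'$ increases, whatever the matter content.
A ghost-free radiation or matter era with a nearly constant gravitational
coupling $1/F'$ is therefore impossible in this setting. For the minimal model
of Ref.~\cite{KNO}, Eq.~(\ref{con}) integrates to $F'\propto1/(a^3-1)$. Its
solutions with $a<1$ have a ghost. Those with $a>1$ have $\mK>0$, but their
gravitational coupling grows at least as fast as $a^3$.

\section{FRW cosmology with the mass term outside $F$}

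For comparison, consider the Lagrangian $\sqrt{-g}\,[F(R)/2-U]$ of
Ref.~\cite{CDS}. It has the form (\ref{einstein}) with
$\hat\beta_n=\varphi^{n/2-2}\beta_n$ for $n\ge1$. Then $\hat B_n=B_n/\varphi^2$,
and
\be
\varphi^2\hat I_\phi=-\sqrt{\frac23}\,L\,,\quad
\varphi^2\hat\nu=-\sqrt{\frac32}\,J\,.
\ee
The first of Eqs.~(\ref{bg1}) factorizes into $J(H-h)=0$, as in the dRGT theory.
On the branch $J=0$ the vector kinetic term vanishes. On the branch $H=h$ the
terms $\frac34\hat J^2$ and $-\frac12\hat\nu^2$ cancel in Eq.~(\ref{KE}).
Wherever $\hat H\neq0$, we are left with
\be
\hat\mK=-\frac{3J}{2\varphi^3}\left(h^2+\frac{K}{a^2}\right)
=-\frac{3J\xi^2H_f^2}{2\varphi^3}\,.
\ee
So $J$ and $\hat\mK$ are never both positive, for either reference metric and
for any $F$ with $F'>0$ and $F''\neq0$. On these FRW backgrounds the model never
has six modes with positive kinetic terms.

\section{Discussion}

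We have shown that massive $F(R)$ gravity can describe a complete flat cosmic
history without ghost or gradient instabilities. The mass term must sit inside
$F$. A slow decrease of $F'$ then moves the solution off the branch $J=0$, while
the expansion stays close to that of general relativity. With a de Sitter
reference metric this works at all times. With a Minkowski reference metric it
works for open universes on any finite range of $a$, and it cannot work for flat
ones. Equations~(\ref{KE}) and (\ref{GE}) apply equally to other
scalar-dependent dRGT potentials.

The result has limits. The function $F$ is reconstructed from the solution and
encodes the value of $\Lambda$, so nothing is gained for the cosmological
constant problem. The analysis is linear. It does not exclude growth on the
Hubble time scale, and it does not address local tests or the strong coupling
scale, which may be low when $\sigma$ is small. The vector modes and one scalar
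mode are superluminal for small $\sigma$, as in Ref.~\cite{KGK}. In the far
future $F'$ tends slowly to zero, so the classical description eventually fails.
We have not determined whether the open solutions can be continued stably for
all time.

\appendix

\section{Second-order expansion of the mass term}

We use the Einstein-frame notation of Section~\ref{sec:pert} and put
$s=-\pi/a^2$. Let $M$ be the Jacobian of the St\"uckelberg map in orthonormal
frames, so that $g^{-1}f=\eta M^T\eta M$. We transport the reference spatial
frame parallelly along the displacement. To the order needed,
\begin{align}
&NM^0{}_0=r\xi+\partial_t(\xi\vartheta)-\frac{\xi}{a^2}\nabla\psi\cdot\nabla\vartheta\,,\quad
M^0{}_i=\frac\xi a\nabla_i\vartheta\,,\quad
M^i{}_0=\frac\xi a\nabla^i\left(a^2\dot s-\psi\right),\nn
&M_{ij}\equiv\xi(\delta_{ij}+E_{ij})
=\frac{b(T+\xi\vartheta)}{a}\left[\delta_{ij}+\nabla_i\nabla_js
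-\frac K2\left(\delta_{ij}(\nabla s)^2-\nabla_is\nabla_js\right)\right].
\end{align}
The term in $K$ comes from the Jacobi equation. We use $\xi^2b''/b=h^2+K/a^2$
and $\int[(\nabla^2s)^2-(\nabla_i\nabla_js)^2]=2K\int(\nabla s)^2$. The first-
and second-order parts of the trace $[E]$, and $e_2(E)$ up to a divergence, are
\begin{align}
&[E]_1=3h\vartheta+\nabla^2s\,,\quad
[E]_2=\frac32\left(h^2+\frac{K}{a^2}\right)\vartheta^2+h\vartheta\nabla^2s-K(\nabla s)^2\,,\nn
&e_2(E)=3h^2\vartheta^2+2h\vartheta\nabla^2s+K(\nabla s)^2\,.
\end{align}

Without the entries $M^0{}_i$ and $M^i{}_0$, the square root is $M$ itself.
These entries first contribute at second order, and by rotational invariance we
may take them along one axis. Then $U$ depends on the two affected eigenvalues
through $J(\lambda_0+\lambda_1)/\xi+I\lambda_0\lambda_1/\xi^2$, where
\be
\lambda_0\lambda_1=M^0{}_0M^1{}_1-M^0{}_1M^1{}_0\,,\quad
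(\lambda_0+\lambda_1)^2=(M^0{}_0+M^1{}_1)^2-(M^0{}_1+M^1{}_0)^2\,.
\ee
Since $M^0{}_i+M^i{}_0=\xi\nabla_iw/a$, we obtain
\be
U=W+J[E]+Le_2(E)+\frac{M^0{}_0}{\xi}\left\{Q+I[E]+(I-L)e_2(E)\right\}
-\frac{J(\nabla w)^2}{2(1+r)a^2}-\frac{I}{\xi^2}M^0{}_iM^i{}_0\,,
\ee
with the coefficients evaluated at $\phi+\delta\phi$.

The second-order part of $NU$ contains the terms
$I[\frac32h\,\partial_t(\vartheta^2)+\partial_t(\vartheta\nabla^2s)]$. We
integrate them by parts with the weight $a^3$, using
\be
\dot I=(rh-H)(4I-2L)+I_\phi\dot\phi\,,\quad
\dot h=r\left(h^2+\frac{K}{a^2}\right)-Hh\,.
\ee
The coefficients of $\vartheta\nabla^2s$, $\vartheta^2$ and $(\nabla s)^2$ in
$NU$ are then $-D$, $-\frac32(hD-JK/a^2)$ and $-Km_T^2$. We also integrate the
term $\nu\dot\vartheta\,\delta\phi$ by parts. The contribution of $-NU$ to $\mL$
is
\begin{align}
&-(J\alpha+\mu\,\delta\phi)\left(3h\vartheta+\nabla^2s\right)
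+\nu\vartheta\,\delta\dot\phi+D\vartheta\nabla^2s
+\frac32\left(hD-\frac{JK}{a^2}\right)\vartheta^2\nn
&+Km_T^2(\nabla s)^2+\frac{J}{a^2}\nabla\psi\cdot\nabla\vartheta
+\frac{J(\nabla w)^2}{2(1+r)a^2}\,,
\end{align}
plus multiples of $\alpha\,\delta\phi$, $\vartheta\,\delta\phi$ and
$\delta\phi^2$. With $\nabla^2s=q^2\pi$, these are the mass terms in
Eq.~(\ref{full}).

\end{document}
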